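\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mz}{\mathscr M_z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Representation of joint $m$-isometries]{Dirichlet-type spaces on the unit ball and the representation of joint $m$-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Richter's formula, Dirichlet-type spaces, joint $m$-isometry, Almansi expansion, Brownian extension}
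\subjclass[2020]{Primary 47A13, 47A45; Secondary 31C25, 46E20}

\begin{abstract}
We extend Richter's formula on the unit ball of $\C^d$ to Dirichlet integrals of every order. With its help we characterize the joint $m$-isometries modeled by Dirichlet-type spaces, which for $m=2$ solves a problem of Chavan, Gupta and Reza. We also represent an arbitrary joint $m$-isometry by $m$ distributions on the sphere and find their optimal regularity when $d\ge2$. Distributions cannot be avoided: for $d\ge 2$ there is a cyclic analytic joint $2$-isometry that is similar neither to a part of a positively weighted model of finite order nor to a part of a Brownian-type tuple.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the model theory of $m$-isometries survives the passage from the disc to the ball. Richter \cite{Ri} showed that every cyclic analytic $2$-isometry is multiplication by $z$ on a Dirichlet space with a positive harmonic weight, and Olofsson \cite{O} removed the cyclicity by using operator-valued weights. Agler and Stankus \cite{AS} proved that every $2$-isometry extends to a Brownian unitary. For general $m$, Rydhe \cite{Ry} modeled cyclic $m$-isometries by tuples of distributions on the circle, and Ghara, Gupta and Reza \cite{GGR} identified the analytic $m$-isometries that arise from tuples of positive measures.

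Let $\B$ be the open unit ball of $\C^d$ and $\Sp$ its boundary, with normalized volume measure $V$ and normalized surface measure $\sigma$. Put $\rho(z)=\|z\|^2-1$. For a commuting $d$-tuple $T$ of bounded operators and a polynomial $u=\sum u_{\alpha\beta}z^\alpha\overline z^\beta$, write
\[
u(T)=\sum u_{\alpha\beta}\,T^{*\beta}T^\alpha .
\]
The tuple $T$ is a {\it joint $m$-isometry} if $\rho^m(T)=0$ (see \cite{GR}). Chavan, Gupta and Reza \cite{CGR} found that the Euclidean Poisson kernel
\[
P(z,\zeta)=\frac{1-\|z\|^2}{\|z-\zeta\|^{2d}},\quad z\in\B,\ \zeta\in\Sp,
\]
produces joint $2$-isometries. Their main result is the following, in which $P[\mu]$ is the Poisson integral of $\mu$.

\begin{theorem}[{\cite[Theorem 2.1]{CGR}}]\label{old}
If $\mu$ is a finite positive Borel measure on $\Sp$, $p,q$ are holomorphic polynomials and $n\ge0$, then
\[
\sum_{|\gamma|=n}\frac{n!}{\gamma!}\int_\B\inp{\nabla z^\gamma p}{\nabla z^\gamma q}P[\mu]\,dV=\int_\B\inp{\nabla p}{\nabla q}P[\mu]\,dV+nd\int_\Sp p\overline q\,d\mu .
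\]
\end{theorem}

They deduced that the multiplication tuple $\Mz$ on the associated space $\mathscr D(\mu)$ is a joint $2$-isometry whenever it is bounded. Recently, Kujur and Reza \cite{KR} proved that it is always bounded and cyclic, and they extended the theory to superharmonic weights. Both papers note that for $d\ge2$ their spaces do not model all the expected tuples. In the direction of a classification, Richter and Sundberg have treated joint $2$-isometries with finite defect \cite{Ri-3} (see \cite{Le} for the finite-dimensional case). This leads to the following questions, the first of which is posed for $m=2$ at the end of \cite[Section 5]{CGR}.

\begin{question}\label{Q}
Let $d$ and $m$ be positive integers.
\begin{enumerate}
\item[(a)] Which joint $m$-isometries are unitarily equivalent to $\Mz$ on a Dirichlet-type space?
\item[(b)] Is there a Dirichlet-type representation valid for all joint $m$-isometries, and how singular must its weights be?
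\item[(c)] Can the theorems of Richter and of Agler and Stankus be recovered for $d\ge2$ by allowing more general positive models, or by asking only for similarity?
\end{enumerate}
\end{question}

Our starting point is a version of Theorem \ref{old} for Dirichlet integrals of every order and for operator-valued distributions (see Theorem \ref{formula}). Its proof uses the Almansi expansion in place of Green's theorem. We then answer Question \ref{Q}(a) (see Theorem \ref{class}). For $m=2$, the answer is that the wandering subspace property must hold and that the orbits of $\ker T^*$ in orthogonal directions must be orthogonal.

In answer to (b), every joint $m$-isometry is represented by distributions $\Lambda_0,\dots,\Lambda_{m-1}$, where $\Lambda_k$ is bounded on $C^s(\Sp)$ for all $s>2(m-1-k)$. For $d\ge2$ and $k\le m-2$, this fails at the endpoint (see Theorem \ref{rep}). As in \cite{Ry}, we do not give an explicit criterion for a prescribed tuple of distributions to define a positive form.

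Finally, the answer to (c) is negative for every $d\ge2$, even if one allows arbitrary positive operator-valued weights on derivatives of any finite order (see Theorem \ref{nomodel}).

\section{Richter's formula of arbitrary order}

We first fix some notation. Hilbert spaces are complex and separable. A {\it polynomial} is an element of $\C[z,\overline z]$, while $\C[z]$ and $\M[z]$ denote the holomorphic polynomials with values in $\C$ and in a Hilbert space $\M$. We write $\Delta=\sum_j\partial_j\overline\partial_j$ for the complex Laplacian and $\|\cdot\|_\infty$ for the supremum norm on $\Sp$. The letter $C$ denotes constants that may change from line to line. The following facts are standard (see \cite[Chapter 5]{ABR} and \cite[Sections 12.2, 12.3]{Ru}).
\begin{enumerate}
\item[$\bullet$] Every polynomial $u$ has a unique {\it Almansi expansion} $u=\sum_{k\ge0}\rho^kA_ku$, a finite sum in which each $A_ku$ is a harmonic polynomial. In particular, $u$ is divisible by $\rho$ if it vanishes on $\Sp$.
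\item[$\bullet$] The space $H(i,j)$ of harmonic polynomials of bidegree $(i,j)$ is irreducible under the unitary group. Viewed in $C(\Sp)$, it is invariant under every bounded operator that commutes with this group.
\item[$\bullet$] The restrictions to $\Sp$ of the polynomials of degree at most $N$ form the space $\mathcal P_N=\sum_{i+j\le N}H(i,j)$.
\end{enumerate}

A {\it $\mathcal B(\M)$-valued distribution} is a linear map $\Lambda:C^\infty(\Sp)\to\mathcal B(\M)$ that is bounded in some $C^s$-norm. Semispectral measures, that is, positive operator-valued measures, are examples. Put $P[\Lambda](z)=\Lambda(P(z,\cdot))$. For $f,g\in\M[z]$ and $k\ge1$, define
\[
D_{\Lambda,k}(f,g)=\lim_{R\to1^-}\sum_{|\alpha|=k}\frac{1}{d\,(k-1)!\,\alpha!}\int_{R\B}\inp{P[\Lambda]\,\partial^\alpha f}{\partial^\alpha g}\,(1-\|z\|^2)^{k-1}dV .
\]
Let $D_{\Lambda,0}$ be the sesquilinear form with $D_{\Lambda,0}(px,qy)=\inp{\Lambda(p\overline q)x}{y}$ for $p,q\in\C[z]$ and $x,y\in\M$. We abbreviate $D_{\Lambda,k}(f,f)$ to $D_{\Lambda,k}(f)$. For $d=1$, these are the integrals of \cite{Ry, GGR}.

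\begin{theorem}\label{formula}
Let $\Lambda$ be a $\mathcal B(\M)$-valued distribution and let $k\ge0$. Then $D_{\Lambda,k}$ is well defined, and
\begin{equation}\label{almansi}
D_{\Lambda,k}(px,qy)=\inp{\Lambda(A_k(p\overline q))x}{y},\quad p,q\in\C[z],\ x,y\in\M .
\end{equation}
Moreover, for $f,g\in\M[z]$ and $n\ge0$,
\begin{equation}\label{richter}
\sum_{|\gamma|=n}\frac{n!}{\gamma!}D_{\Lambda,k}(z^\gamma f,z^\gamma g)=\sum_{j=0}^k\binom nj D_{\Lambda,k-j}(f,g).
\end{equation}
\end{theorem}

Theorem \ref{old} is the case $k=1$, $\Lambda=\mu$ of \eqref{richter}. The proof rests on one computation.

\begin{lemma}\label{comp}
For every polynomial $u$ and $k\ge1$,
\[
\lim_{R\to1^-}\int_{R\B}(\Delta^ku)\,(1-\|z\|^2)^{k-1}P[\Lambda]\,dV=d\,k!\,(k-1)!\,\Lambda(A_ku).
\]
\end{lemma}
\begin{proof}
By linearity, we may take $u=\|z\|^{2n}h$ with $h$ harmonic and homogeneous of degree $l$. Then $A_ku=\binom nkh$ and $\Delta u=n(n+l+d-1)\|z\|^{2n-2}h$. Both sides vanish if $n<k$. If $n\ge k$ and $a=n+l+d-1$, then
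\[
\Delta^ku=\frac{n!}{(n-k)!}\,\frac{a!}{(a-k)!}\,\|z\|^{2(n-k)}h .
\]
Since $P(r\eta,\zeta)=P(r\zeta,\eta)$ and $h$ is its own Poisson integral,
\[
\int_\Sp h(r\eta)P[\Lambda](r\eta)\,d\sigma(\eta)=r^{2l}\Lambda(h).
\]
In polar coordinates with $s=r^2$, the radial integral tends to
\[
d\int_0^1s^{a-k}(1-s)^{k-1}ds=d\,\frac{(a-k)!\,(k-1)!}{a!}.
\]
Hence the limit equals $d\,k!\,(k-1)!\binom nk\Lambda(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
For $k=0$, \eqref{almansi} holds because $A_0u=u$ on $\Sp$. For $k\ge1$, it follows from Lemma \ref{comp} and the identity $\Delta^k(p\overline q)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\partial^\alpha p\,\overline{\partial^\alpha q}$. Finally, $\sum_{|\gamma|=n}\frac{n!}{\gamma!}|z^\gamma|^2=(1+\rho)^n$ and $A_k((1+\rho)^nu)=\sum_{j=0}^k\binom njA_{k-j}u$, which gives \eqref{richter}.
\end{proof}

\section{Joint $m$-isometries modeled by Dirichlet-type spaces}

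Let $\mathbf F=(F_1,\dots,F_{m-1})$ be a tuple of $\mathcal B(\M)$-valued semispectral measures on $\Sp$. The integrand of $D_{F_k,k}(f)$ is nonnegative, so $D_{F_k,k}(f)\in[0,\infty]$ is defined for every holomorphic $f:\B\to\M$. The {\it Dirichlet-type space} $\mathscr D(\mathbf F)$ consists of those $f$ for which
\[
\|f\|^2=\|f\|^2_{H^2_\M(\B)}+\sum_{k=1}^{m-1}D_{F_k,k}(f)<\infty .
\]
By Fatou's lemma, it is a Hilbert space with bounded point evaluations. For $m=2$, it is the space $\mathscr D(F)$ of \cite{CGR}.

For a commuting $d$-tuple $T$, put $\ker T^*=\bigcap_j\ker T_j^*$, and put $T_a=\sum_ja_jT_j$ for $a\in\C^d$. The tuple has the {\it wandering subspace property} if the subspaces $T^\alpha\ker T^*$ together span a dense subspace.

\begin{theorem}\label{class}
Let $T$ be a commuting $d$-tuple and let $\M=\ker T^*$. Then $T$ is unitarily equivalent to $\Mz$ on some $\mathscr D(F_1,\dots,F_{m-1})$ if and only if the following hold$:$
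\begin{enumerate}
\item[$(i)$] $T$ is a joint $m$-isometry with the wandering subspace property,
\item[$(ii)$] $T_a^i\M\perp T_b^j\M$ whenever $i,j\ge1$ and $a,b\in\C^d$ are orthogonal,
\item[$(iii)$] $\inp{(\rho^kh)(T)x}{x}\ge0$ whenever $x\in\M$, $1\le k\le m-2$ and $h$ is a harmonic polynomial that is nonnegative on $\Sp$.
\end{enumerate}
The measures $F_k$ are determined by $T$ up to simultaneous unitary equivalence.
\end{theorem}

We need two estimates. In both, $F$ is a semispectral measure on $\Sp$ and $k\ge1$. We write $f_r(z)=f(rz)$.

\begin{lemma}\label{dilate}
If $f:\B\to\M$ is holomorphic and $0<r<1$, then $D_{F,k}(f_r)\le r^{2k-d}D_{F,k}(f)$.
\end{lemma}
\begin{proof}
Let $g=\partial^\alpha f$ with $|\alpha|=k$, let $0<t<1$, and put $\tau=\sqrt r\,t$. Then $g(rt\zeta)=\int_\Sp P(\sqrt r\zeta,\eta)g(\tau\eta)\,d\sigma(\eta)$. By Jensen's inequality, the symmetry of $P$ and the harmonicity of $P[F]$,
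\begin{align*}
&\int_\Sp\inp{P[F](t\zeta)g(rt\zeta)}{g(rt\zeta)}\,d\sigma(\zeta)\\
&\qquad\le\int_\Sp\int_\Sp P(\sqrt r\eta,\zeta)\inp{P[F](t\zeta)g(\tau\eta)}{g(\tau\eta)}\,d\sigma(\zeta)\,d\sigma(\eta)\\
&\qquad=\int_\Sp\inp{P[F](\tau\eta)g(\tau\eta)}{g(\tau\eta)}\,d\sigma(\eta).
\end{align*}
Now integrate in $t$, using $(1-t^2)^{k-1}t^{2d-1}dt\le r^{-d}(1-\tau^2)^{k-1}\tau^{2d-1}d\tau$ and $\partial^\alpha f_r=r^kg_r$.
\end{proof}

\begin{lemma}\label{hardy}
There is a constant $C$ such that
\[
D_{F,k-1}(f)\le C\big(\|f\|^2_{H^2_\M(\B)}+D_{F,k}(f)\big),\quad f\in\M[z].
\]
\end{lemma}
\begin{proof}
For $g\in\M[z]$ and $0<R<1$, put
\begin{gather*}
M(R)=\int_\Sp\inp{P[F](R\zeta)g(R\zeta)}{g(R\zeta)}\,d\sigma(\zeta),\\
N(R)=\int_{R\B}\inp{P[F]g}{g}\,dV,\qquad E(R)=\sum_j\int_{R\B}\inp{P[F]\partial_jg}{\partial_jg}\,dV .
\end{gather*}
For any seminorm $|\cdot|$ on $\M$ given by a semi-inner product, we have on $\B$
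\begin{align*}
\sum_{i,j}|\partial_i(z_jg)|^2-\sum_i|\partial_ig|^2&=d|g|^2+2\Re\Big\langle\sum_iz_i\partial_ig,\,g\Big\rangle+\rho\sum_i|\partial_ig|^2\\
&\le(d+1)|g|^2+\sum_i|\partial_ig|^2 .
\end{align*}
Apply \eqref{richter} with $k=n=1$ to $g_R$ and the measure $P[F](R\zeta)d\sigma(\zeta)$, whose Poisson integral is $P[F](Rz)$. This gives
\[
dR^{2d}M(R)\le(d+1)N(R)+E(R).
\]
Since $N'(R)=2dR^{2d-1}M(R)$ and $E$ is increasing, Gronwall's inequality yields $N(R)\le C(N(\frac12)+E(R))$ for $R\ge\frac12$. Therefore
\begin{equation}\label{MR}
M(R)\le C\Big(\sup_{\|z\|\le1/2}\|g(z)\|^2+E(R)\Big),\quad 0<R<1,
\end{equation}
the case $R\le\frac12$ being trivial. If $k=1$, take $g=f$ and let $R\to1$. If $k\ge2$, take $g=\partial^\alpha f$ with $|\alpha|=k-1$ and integrate \eqref{MR} against $(1-R)^{k-2}dR$. By Fubini's theorem, the term $E$ contributes at most $CD_{F,k}(f)$. In both cases, the supremum is at most $C\|f\|^2_{H^2_\M(\B)}$.
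\end{proof}

The next result is due to Kujur and Reza \cite[Theorem 1.2]{KR} when $m=2$ and $\M=\C$, and it is proved in \cite{GGR} when $d=1$.

\begin{proposition}\label{space}
The space $\M[z]$ is dense in $\mathscr D(\mathbf F)$, and $\Mz$ is a joint $m$-isometry on $\mathscr D(\mathbf F)$ with $\ker\Mz^*=\M$.
\end{proposition}
\begin{proof}
Since $\int_\B P[F_k]\,dV=F_k(\Sp)$, we have $\|px\|\le C\|p\|_{C^{m-1}(\overline\B)}\|x\|$ for $p\in\C[z]$ and $x\in\M$. So, for $f\in\mathscr D(\mathbf F)$, the Taylor series of $f_r$ converges absolutely in $\mathscr D(\mathbf F)$. By Lemma \ref{dilate}, $\limsup_{r\to1}\|f_r\|\le\|f\|$. As $f_r\to f$ pointwise, it follows that $f_r\to f$ weakly, and then in norm. This proves the density.

By \eqref{richter} and Lemma \ref{hardy},
\[
\sum_j\|z_jf\|^2=\|f\|^2+\sum_{k=1}^{m-1}D_{F_k,k-1}(f)\le C\|f\|^2,\quad f\in\M[z],
\]
so each $z_j$ is a multiplier. By \eqref{almansi}, for every polynomial $u$ and $x,y\in\M$,
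\begin{equation}\label{model}
\inp{u(\Mz)x}{y}=\inp xy\int_\Sp u\,d\sigma+\sum_{k=1}^{m-1}\int_\Sp A_ku\,d\inp{F_kx}{y}.
\end{equation}
The right side vanishes for $u=\rho^mp\overline q$, and hence $\rho^m(\Mz)=0$. Lastly, $\M$ is orthogonal to $\sum_jz_j\M[z]$, and the two subspaces together span $\M[z]$. Thus $\ker\Mz^*=\M$.
\end{proof}

Let $T$ be any joint $m$-isometry. A polynomial function on $\Sp$ is the restriction of a unique harmonic polynomial $h$, so we may define
\begin{equation}\label{Lambda}
\Lambda_k(h|_\Sp)=(\rho^kh)(T),\quad 0\le k\le m-1 .
\end{equation}
Since $(p\overline qu)(T)=q(T)^*u(T)p(T)$ for $p,q\in\C[z]$, the map $u\mapsto u(T)$ annihilates all multiples of $\rho^m$. Consequently,
\begin{equation}\label{expand}
u(T)=\sum_{k=0}^{m-1}\Lambda_k(A_ku).
\end{equation}
By \cite[Corollary 5.2]{CGR}, there is a semispectral measure $F$ on $\Sp$ with $(\rho^{m-1}u)(T)=\int u\,dF$ for all polynomials $u$. In other words, $\Lambda_{m-1}$ is a semispectral measure.

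\begin{proof}[Proof of Theorem \ref{class}]
Let $T$ be a joint $m$-isometry and let $\Gamma_k$ be the compression of $\Lambda_k$ to $\M$. We claim that (ii) holds if and only if $\Gamma_0=\sigma I_\M$, that is, if and only if $\Gamma_0$ vanishes on $H(i,j)$ for $(i,j)\ne(0,0)$. It always vanishes on $H(i,0)$ and $H(0,i)$ for $i\ge1$, because $\M=\ker T^*$. If $i,j\ge1$, then the polynomials
\[
\Big(\sum_la_lz_l\Big)^i\,\overline{\Big(\sum_lb_lz_l\Big)^j},\quad a\perp b,
\]
belong to $H(i,j)$, and by irreducibility they span it (for $d=1$, this space is zero). Their values at $T$ are the operators $T_b^{*j}T_a^i$. This proves the claim.

A positive map on the polynomial functions extends to a positive map on $C(\Sp)$. So (iii) holds if and only if $\Gamma_1,\dots,\Gamma_{m-2}$ are semispectral measures.

For $\Mz$ on $\mathscr D(\mathbf F)$, \eqref{model} shows that $\Gamma_0=\sigma I_\M$ and $\Gamma_k=F_k$ for $k\ge1$. With Proposition \ref{space}, this gives the necessity of (i)--(iii) and the uniqueness assertion. Conversely, assume (i)--(iii) and put $F_k=\Gamma_k$ for $1\le k\le m-1$. Comparing \eqref{expand} with \eqref{model}, we see that $\sum z^\alpha x_\alpha\mapsto\sum T^\alpha x_\alpha$ is isometric on $\M[z]\subseteq\mathscr D(\mathbf F)$. Its domain is dense by Proposition \ref{space}, and its range is dense by (i). It therefore extends to a unitary that intertwines $\Mz$ and $T$.
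\end{proof}

The case $m=2$ solves the problem raised in \cite{CGR}.

\begin{corollary}
A joint $2$-isometry $T$ is unitarily equivalent to $\Mz$ on some $\mathscr D(F)$ if and only if it has the wandering subspace property and $T_a^i\ker T^*\perp T_b^j\ker T^*$ for all $i,j\ge1$ and all orthogonal $a,b\in\C^d$.
\end{corollary}

\begin{remark}
For $d=1$, the orthogonality condition is empty, and analytic $2$-isometries have the wandering subspace property \cite[Theorem 1]{Ri-2}. The corollary then reduces to the theorems of Richter and Olofsson.
\end{remark}

\section{A representation theorem for all joint $m$-isometries}

We now drop all conditions on $T$ other than $\rho^m(T)=0$. For $s>0$, $C^s(\Sp)$ denotes the usual H\"older class.

\begin{theorem}\label{rep}
Let $T$ be a joint $m$-isometry on $\mathcal H$. Then there are unique $\mathcal B(\mathcal H)$-valued distributions $\Lambda_0,\dots,\Lambda_{m-1}$ on $\Sp$ such that
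\begin{equation}\label{repeq}
\inp{p(T)x}{q(T)y}=\sum_{k=0}^{m-1}D_{\Lambda_k,k}(px,qy),\quad p,q\in\C[z],\ x,y\in\mathcal H .
\end{equation}
Moreover, the following statements hold$:$
\begin{enumerate}
\item[$(i)$] $\Lambda_{m-1}$ is a semispectral measure, and $\Lambda_k$ is bounded in the norm of $C^s(\Sp)$ for every $s>2(m-1-k)$.
\item[$(ii)$] If $d\ge2$ and $0\le k\le m-2$, then there is a joint $m$-isometric weighted multishift for which $\Lambda_k$ is not bounded in the norm of $C^{2(m-1-k)}(\Sp)$.
\end{enumerate}
\end{theorem}

In particular, a joint $m$-isometry with cyclic vector $x$ is unitarily equivalent to $\Mz$ on the Hausdorff completion of $\C[z]$ in the form $\sum_kD_{\lambda_k,k}$, where $\lambda_k=\inp{\Lambda_k(\cdot)x}{x}$. Conversely, by \eqref{almansi}, any positive form of this kind on which the $z_j$ act boundedly yields a joint $m$-isometry. This is the ball analogue of \cite[Theorem 3.1]{Ry}.

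The main step is the following estimate for the maps \eqref{Lambda}. Its proof inverts a positive smoothing operator on $\mathcal P_N$, a device known from effective Positivstellens\"atze (cf. \cite{Re, FF}).

\begin{lemma}\label{degree}
There is a constant $C=C(T,d,m)$ such that
\[
\|\Lambda_k(u)\|\le CN^{2(m-1-k)}\|u\|_\infty,\quad u\in\mathcal P_N,\ N\ge1,\ 0\le k\le m-1 .
\]
\end{lemma}
\begin{proof}
For $n\ge1$, let $\kappa(z,\eta)=c_n(1+\inp z\eta)^n$, with $c_n$ chosen so that $\int_\Sp|\kappa(\zeta,\eta)|^2d\sigma(\eta)=1$ for $\zeta\in\Sp$. For $v\in C(\Sp)$, define the polynomial
\[
Sv(z)=\int_\Sp v(\eta)|\kappa(z,\eta)|^2d\sigma(\eta).
\]
The operator $v\mapsto Sv(r\,\cdot)$ commutes with the unitary group, so it preserves $\mathcal P_N$ for every $r>0$.

{\it Step 1: inversion of $S$.} Let $\theta$ be the geodesic distance between $\zeta,\eta\in\Sp$. Since $\cos\theta=\Re\inp\zeta\eta$,
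\[
\cos^4(\theta/2)\le\tfrac14|1+\inp\zeta\eta|^2\le\cos^2(\theta/2).
\]
Hence
\[
\int_\Sp\theta^2|\kappa(\zeta,\eta)|^2d\sigma(\eta)\le\frac{\int_0^\pi\theta^2\cos^{2n}(\theta/2)\sin^{2d-2}\theta\,d\theta}{\int_0^\pi\cos^{4n}(\theta/2)\sin^{2d-2}\theta\,d\theta}\le\frac Cn .
\]
The reflection $\eta\mapsto\eta'=2\Re\inp\zeta\eta\,\zeta-\eta$ preserves $\sigma$ and conjugates $\inp\zeta\eta$, so it preserves $|\kappa(\zeta,\cdot)|$. For $v\in\mathcal P_N$, Bernstein's inequality on great circles gives $|v(\eta)+v(\eta')-2v(\zeta)|\le N^2\theta^2\|v\|_\infty$. Thus $\|Sv-v\|_\infty\le CN^2n^{-1}\|v\|_\infty$. Take $n=cN^2$, where the integer $c=c(d)$ is large. Then each $u\in\mathcal P_N$ equals $Sv$ on $\Sp$ for some $v\in\mathcal P_N$ with $\|v\|_\infty\le2\|u\|_\infty$. Fix such $u$ and $v$, with $\|v\|_\infty\le1$.

{\it Step 2: we show that}
\begin{equation}\label{step2}
\|(\rho^kSv)(T)\|\le Cn^{m-1-k},\quad 0\le k\le m-1 .
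\end{equation}
Expanding $(1+\rho)^i$ gives $\|(\|z\|^{2i})(T)\|\le C(1+i)^{m-1}$. Also, $S1$ is a convex combination of $1,\|z\|^2,\dots,\|z\|^{2n}$. Consider
\[
\pi(l)=(\|z\|^{2l}Sv)(T)=\sum_{k=0}^{m-1}\binom lk(\rho^kSv)(T).
\]
The operators $(\|z\|^{2l}|\kappa(\cdot,\eta)|^2)(T)$ are positive, so
\[
\|\pi(l)\|\le\|(\|z\|^{2l}S1)(T)\|\le Cn^{m-1},\quad l=0,n,\dots,(m-1)n .
\]
By Lagrange interpolation, $\pi(l)=\sum_{j<m}b_j(l/n)^j$ with $\|b_j\|\le Cn^{m-1}$. The $k$-th forward difference of $\pi$ at $0$ equals $(\rho^kSv)(T)$ and involves only the terms with $j\ge k$. This proves \eqref{step2}.

{\it Step 3: for $j<m$, the polynomial $g_j=A_jSv$ satisfies $g_j|_\Sp\in\mathcal P_N$ and $\|g_j\|_\infty\le Cn^j$.} Let $\mathcal E=r\,\partial/\partial r$. On $\Sp$, we have $\mathcal E^jSv\in\mathcal P_N$. The homogeneous parts of $\kappa(\cdot,\eta)$ are orthogonal in $L^2(d\sigma(\eta))$, so $\mathcal E^a\kappa(\zeta,\cdot)$ has $L^2$-norm at most $n^a$. The Leibniz rule then gives $\|\mathcal E^jSv\|_\infty\le(2n)^j$. Applying $\mathcal E^j$ to $Sv=\sum_i\rho^ig_i$, we obtain
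\[
\mathcal E^jSv=2^jj!\,g_j+\sum_{i<j}\ \sum_{a\le j-i}c_{ija}\,\mathcal E^ag_i\quad\text{on }\Sp,
\]
with absolute constants $c_{ija}$. If $g$ is harmonic of degree at most $N$, then so is $\mathcal Eg$, and $\|\mathcal Eg\|_\infty\le N^2\|g\|_\infty\le n\|g\|_\infty$ by Markov's inequality on diameters and the maximum principle. The assertion follows by induction on $j$.

Finally, $g_0=u$ on $\Sp$, so \eqref{expand} gives
\[
\Lambda_k(u)=(\rho^kSv)(T)-\sum_{j=1}^{m-1-k}\Lambda_{k+j}(g_j).
\]
By Steps 2 and 3 and downward induction on $k$, every term on the right has norm at most $Cn^{m-1-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Let $s>2(m-1-k)$. By Jackson's theorem on the sphere \cite{Ra}, for $u\in C^s(\Sp)$ there are $u_i\in\mathcal P_{2^i}$ with $\|u-u_i\|_\infty\le C2^{-is}\|u\|_{C^s}$. By Lemma \ref{degree}, $\Lambda_k(u_i)$ converges to an operator of norm at most $C\|u\|_{C^s}$. By the same lemma, the limit does not depend on the choice of the $u_i$. This extends $\Lambda_k$ to a distribution and proves (i). Formula \eqref{repeq} follows from \eqref{expand} and \eqref{almansi}. Conversely, \eqref{repeq} and \eqref{almansi} force \eqref{Lambda}, which gives uniqueness because the polynomials are dense in $C^\infty(\Sp)$.

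We turn to (ii). Put $\ell=m-1-k$ and $\lambda_i=2^{i+3}\pi$. Choose a real $\chi\in C_c^\infty(0,1)$ equal to $1$ on $I=(\frac14,\frac34)$, and define
\[
\Theta(u)=\sum_{i\ge0}\lambda_i^{2\ell}\int_\Sp u(\zeta)\,\chi(|\zeta_1|^2)\cos(\lambda_i|\zeta_1|^2)\,d\sigma(\zeta).
\]
Integration by parts in $t=|\zeta_1|^2$ shows that $\Theta$ is a distribution. It is real and invariant under coordinatewise rotations.

Suppose that $\Theta$ were bounded in the $C^{2\ell}$-norm, and let $\psi(t)=\sum_i\cos\lambda_it$. Testing on functions of $|\zeta_1|^2$, we find that $\psi^{(2\ell)}$ has order at most $2\ell$ on $I$. Then $\psi$ is a measure on $I$, and hence on a full period. This is impossible, since a lacunary Fourier--Stieltjes series has square summable coefficients (see \cite[Chapter V, Section 8]{Z}).

We next claim that
\begin{equation}\label{theta}
|\Theta(|z^\gamma|^2)|\le C(1+|\gamma|)^\ell\,\|z^\gamma\|^2_{H^2(\B)} .
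\end{equation}
With respect to the probability measure proportional to $|\zeta^\gamma|^2d\sigma$, the variable $t$ has a density $\beta$ proportional to $t^a(1-t)^{n-a-2}$, where $a=\gamma_1$ and $n=|\gamma|+d$. Let $Z=nt-a-1$. Since $(t(1-t)\beta)'=-Z\beta$, integration by parts gives $\int Z^{2j}\beta\le(2j-1)n\int Z^{2j-2}\beta$, and so $\int|Z|^j\beta\le C_jn^{j/2}$. On the support of $\chi$, the first derivative of $\log\beta$ is $O(|Z|+1)$ and its higher derivatives are $O(n)$. Hence $|\beta^{(j)}|\le C_j(|Z|+\sqrt n)^j\beta$ there, and $\|(\chi\beta)^{(j)}\|_{L^1}\le C_jn^{j/2}$. Using this with $j=0$ and $j=2\ell+1$, we get
\[
\sum_i\lambda_i^{2\ell}\Big|\int_0^1\chi\beta\cos\lambda_it\,dt\Big|\le C\sum_i\lambda_i^{2\ell}\min\Big\{1,\Big(\frac{\sqrt n}{\lambda_i}\Big)^{2\ell+1}\Big\}\le Cn^\ell,
\]
which is \eqref{theta}.

For $\epsilon>0$ and a polynomial $u$, put
\[
L(u)=\sum_{j=0}^{m-1}\int_\Sp A_ju\,d\sigma+\frac{\epsilon}{k!}\,\Theta\Big(\frac{\partial^k}{\partial s^k}u(\sqrt s\,\cdot)\Big|_{s=1}\Big).
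\]
The monomials are orthogonal for the form $L(p\overline q)$, and
\[
L(|z^\gamma|^2)=\sum_{j=0}^{m-1}\binom{|\gamma|}j\|z^\gamma\|^2_{H^2(\B)}+\epsilon\binom{|\gamma|}k\Theta(|z^\gamma|^2).
\]
By \eqref{theta}, the form $L(|p|^2)$ lies between $1-C\epsilon$ and $1+C\epsilon$ times the squared norm of $p$ in $\mathscr D(\sigma,\dots,\sigma)$. For small $\epsilon$, it therefore defines an equivalent norm on that space, in which $\Mz$ is a weighted multishift. Since $L$ annihilates the multiples of $\rho^m$, this multishift is a joint $m$-isometry. For harmonic $h$, we have $\inp{\Lambda_k(h)1}{1}=L(\rho^kh)=\int h\,d\sigma+\epsilon\Theta(h)$. So $\Lambda_k$ is not bounded in the $C^{2\ell}$-norm.
\end{proof}

\begin{remark}
For $d=m=2$, the space $\mathscr D(\sigma)$ is the Drury--Arveson space. Thus the endpoint already fails for arbitrarily small perturbations of its norm.
\end{remark}

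\section{A joint $2$-isometry with no positive model}

We first specify the models allowed in Question \ref{Q}(c). Let $k\ge0$, and let $W$ be a compactly supported semispectral measure on $\C^d$ with values in $\mathcal B(\bigoplus_{|\alpha|\le k}\M)$. Consider the seminorm
\[
\|f\|_W^2=\int\inp{dW(z)\,Jf(z)}{Jf(z)},\qquad Jf=(\partial^\alpha f)_{|\alpha|\le k},\quad f\in\M[z].
\]
If the $z_j$ act boundedly, we call the tuple they induce on the Hausdorff completion a {\it Sobolev-type tuple of order $k$}. This class contains $\Mz$ on every $\mathscr D(\mathbf F)$, the tuples of \cite{KR}, and the tuple of \cite[Example 5.5]{CGR}, whose weight lives on a disc.

A commuting tuple $B$ on $\mathcal K_1\oplus\mathcal K_2$ is of {\it Brownian type} if
\[
B_j=\begin{pmatrix}S_j&E_j\\0&U_j\end{pmatrix},\qquad \rho(S)=0,\quad\rho(U)=0,\quad\sum_jS_j^*E_j=0 .
\]
The conditions on $S$ and $E$ say precisely that $\rho(B)\mathcal K_1=\{0\}$. For $d=1$, this class contains the Brownian unitaries of \cite{AS}.

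We say that $T$ is {\it similar to a part of $B$} if $YT_j=B_jY$ for all $j$, where the operator $Y$ satisfies $\|f\|\le\|Yf\|\le C_0\|f\|$.

\begin{theorem}\label{nomodel}
Let $d\ge2$. There is a reproducing kernel Hilbert space $\mathscr H$ of holomorphic functions on $\B$ with the following properties$:$
\begin{enumerate}
\item[$(i)$] $\C[z]$ is dense in $\mathscr H$, $\inp f1=f(0)$ for $f\in\mathscr H$, and $\Mz$ is a joint $2$-isometry on $\mathscr H$,
\item[$(ii)$] $\Mz$ is not similar to a part of a Sobolev-type tuple of any order,
\item[$(iii)$] $\Mz$ is not similar to a part of a tuple of Brownian type.
\end{enumerate}
\end{theorem}

By (i), $\Mz$ is analytic and $\ker\Mz^*$ is spanned by the cyclic vector $1$. So $\Mz$ satisfies the exact analogues of the hypotheses of Richter's theorem.

The construction uses the polynomial $\omega(\nu)=\nu(\nu-1)$, which is nonnegative on $\mathbb Z$ but not on $\mathbb R$. Positivity of a quadratic pencil on all of $\mathbb R$ is also the criterion in the $3$-isometric lifting theorem of McCullough and Russo \cite{MR}. We begin with an inequality for each class of models.

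\begin{lemma}\label{sob}
Given $k\ge0$ and $\delta>0$, there is an integer $j\ge2$ with the following property. Let $B$ be a Sobolev-type tuple of order $k$, let $g\in\C[z]$, let $\xi$ be a vector, and put $a(\nu)=\|g(B)^{\nu+j+k+1}\xi\|^2$ for $|\nu|\le j$. Then
\begin{equation}\label{sobineq}
a(2)\le j\big(a(0)+a(1)\big)+\delta\sum_{|\nu|\le j}\frac{a(\nu)}{1+\nu^4}.
\end{equation}
\end{lemma}
\begin{proof}
We first find $j$ such that \eqref{sobineq} holds for every sequence $a(\nu)=\lambda^{\nu-2}q(\nu)$, where $\lambda>0$ and $q$ is a polynomial of degree at most $2k$ that is nonnegative on $\mathbb R$. Suppose that for each $j$ it fails for some $\lambda_j$ and $q_j$, normalized by $q_j(2)=1$. The corresponding sequences satisfy
\[
a_j(0)+a_j(1)\le\frac1j,\qquad\sum_{|\nu|\le j}\frac{a_j(\nu)}{1+\nu^4}\le\frac1\delta .
\]
If $\lambda_j\to\infty$ along a subsequence, then $q_j\to0$ at the $2k+1$ points $3,\dots,2k+3$, which contradicts $q_j(2)=1$. The points $1-2k,\dots,1$ exclude $\lambda_j\to0$ in the same way. Passing to a subsequence, we get $\lambda_j\to\lambda\in(0,\infty)$ and $q_j\to q$, where $q\ge0$ on $\mathbb R$, $q(2)=1$ and $q(0)=q(1)=0$. Real zeros of $q$ have even multiplicity, so $\deg q\ge4$. Then $\sum_{\nu\in\mathbb Z}\lambda^{\nu-2}q(\nu)/(1+\nu^4)$ diverges, whereas by Fatou's lemma it is at most $1/\delta$. This contradiction proves that $j$ exists.

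By continuity, we may take $\xi=f\in\M[z]$. The coefficients of $f$ span a finite-dimensional space, so we may replace $W$ by a matrix measure $\Omega^*\Omega\,d\tau$ with $\tau$ a positive scalar measure. Then
\[
a(\nu)=\int\|\Omega(z)J(g^{\nu+j+k+1}f)(z)\|^2d\tau(z).
\]
Where $g(z)=0$, the integrand vanishes for $|\nu|\le j$. Elsewhere, the Leibniz rule shows that $J(g^{\nu+j+k+1}f)(z)$ is $g(z)^\nu$ times a vector-valued polynomial in $\nu$ of degree at most $k$. So the integrand is a sequence of the kind treated above, and \eqref{sobineq} follows by integration.
\end{proof}

\begin{lemma}\label{brown}
Suppose that a finite sum $\sum_\gamma b_\gamma|z^\gamma|^2$ equals $1$ on $\Sp$. If $B$ is of Brownian type, then $\|\xi\|\le\sum_\gamma|b_\gamma|\,\|B^\gamma\xi\|$ for every vector $\xi$.
\end{lemma}
\begin{proof}
Write $\sum b_\gamma|z^\gamma|^2-1=\rho v$, and let $\xi_1,\xi_2$ be the components of $\xi$. The subspace $\mathcal K_1$ is invariant under $B$ and is annihilated by the self-adjoint operator $\rho(B)$. Hence $\inp{(\rho v)(B)\xi}{\xi_1}=0$. Also $(\rho v)(U)=0$. Therefore
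\[
\|\xi_1\|^2=\sum b_\gamma\inp{(B^\gamma\xi)_1}{S^\gamma\xi_1},\qquad\|\xi_2\|^2=\sum b_\gamma\inp{(B^\gamma\xi)_2}{U^\gamma\xi_2}.
\]
Since $S^\gamma$ and $U^\gamma$ are contractions, $\|\xi_i\|\le\sum|b_\gamma|\,\|(B^\gamma\xi)_i\|$ for $i=1,2$. Minkowski's inequality completes the proof.
\end{proof}

We shall also use the involutive automorphisms of $\B$ given by
\[
\varphi_r(z)=\frac{\big(r-z_1,\,-\sqrt{1-r^2}\,z_2,\dots,-\sqrt{1-r^2}\,z_d\big)}{1-rz_1},\quad 0<r<1 .
\]
They satisfy $\rho\circ\varphi_r=(1-r^2)\rho/|1-rz_1|^2$. Clearing denominators, we see that whenever $R=(I-rT_1)^{-1}$ exists,
\begin{equation}\label{mob}
\rho^i(\varphi_r(T))=(1-r^2)^i\,R^{*i}\rho^i(T)R^i,\quad i\ge1 .
\end{equation}
Thus $\varphi_r$ preserves the class of joint $2$-isometries. It also preserves the class of tuples of Brownian type, because for these $R$ exists and is upper triangular.

\begin{proof}[Proof of Theorem \ref{nomodel}]
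{\it Step 1: the building blocks.} For $0\le\epsilon\le1$ and $g$ holomorphic near $0\in\C^d$, put
\[
\|g\|_\epsilon^2=\sum_{a,b\ge0}|\widehat g(a,b,0,\dots,0)|^2\,2^{-a-b}\big(\omega(a-b)+\epsilon\big),
\]
where $\widehat g$ denotes the Taylor coefficients. For $\epsilon>0$, this defines a Hilbert space $\mathscr K_\epsilon$ of power series in $z_1,z_2$. Let $M^\epsilon=(\mathscr M_{z_1},\mathscr M_{z_2},0,\dots,0)$ on $\mathscr K_\epsilon$. Since $\omega(\nu+1)+\omega(\nu-1)=2\omega(\nu)+2$, we have
\[
\inp{\rho(M^\epsilon)g}{g}_\epsilon=\sum|\widehat g(a,b)|^22^{-a-b}.
\]
It follows that $M^\epsilon$ is bounded and is a joint $2$-isometry. Moreover, $\|\mathscr M_{z_1}^i\|^2\le C_\epsilon i^22^{-i}$, so by \eqref{mob}, $\|\rho(\varphi_r(M^\epsilon))\|\to0$ as $r\to1$.

Let $K=\{z:|z_1|,|z_2|\le2^{-1/2},\ z_3=\dots=z_d=0\}$ and $e=(1,0,\dots,0)$. The compact sets $\varphi_r(K)$ do not contain $e$, and they shrink to $e$ as $r\to1$. The derivatives of $\varphi_r$ are bounded on $K$ uniformly in $r$. Since $\omega(\nu)+\epsilon\le2\nu^2+1$, Parseval's identity on the distinguished boundary of $K$ gives
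\begin{equation}\label{c1}
\|f\circ\varphi_r\|_\epsilon^2\le C\sup_{\varphi_r(K)}\big(|f|^2+\|\nabla f\|^2\big)
\end{equation}
for $f$ holomorphic near $\overline\B$, with $C$ independent of $r$ and $\epsilon$.

{\it Step 2: the space $\mathscr H$.} Choose $r_n\uparrow1$ and write $\phi_n=\varphi_{r_n}$, in such a way that the sets $K_n=\phi_n(K)$ are pairwise disjoint and $\|\rho(\phi_n(M^{1/n}))\|\le1$. Choose $c_n>0$ with $\sum_nc_n\|P(r_ne,\cdot)\|_\infty\le\frac12$, and put
\[
w=1-\sum_n\frac{c_n}nP(r_ne,\cdot),\qquad\|f\|^2=\int_\Sp|f|^2w\,d\sigma+\sum_nc_n\|f\circ\phi_n\|_{1/n}^2 .
\]
Then $\frac12\le w\le1$ and $\sum c_n\le\frac12$. By Fatou's lemma, the functions $f\in H^2(\B)$ with $\|f\|<\infty$ form a Hilbert space, which contains $\C[z]$ by \eqref{c1}. Let $\mathscr H$ be the closure of $\C[z]$ in it. Since $\phi_n(0)=r_ne$,
\[
\inp f1=\int_\Sp fw\,d\sigma+\sum_n\frac{c_n}nf(r_ne)=f(0).
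\]
By construction, $\Mz$ is unitarily equivalent to the restriction to an invariant subspace of the direct sum of a joint isometry and the tuples $\phi_n(M^{1/n})$. So it is a joint $2$-isometry with $\|\rho(\Mz)\|\le1$. This proves (i).

In particular, $\|\mathscr M_{z_1}^i\|^2\le1+i$ on $\mathscr H$. So, for $p\in\C[z]$, multiplication by $p\circ\phi_n$ is a norm limit of polynomials in $\Mz$.

{\it Step 3: localization.} Let $G=2z_1z_2$. We claim that
\begin{equation}\label{loc}
\lim_{i\to\infty}\|(G^ip)\circ\phi_n\|^2=c_n\|p\|_{1/n}^2,\quad p\in\C[z],\ n\ge1 .
\end{equation}
Multiplication by $G$ preserves each $\|\cdot\|_\epsilon$, so the $n$-th term of the norm equals the right side for every $i$. On $\overline\B$, we have $|G|\le1$, with strict inequality outside $K$. Hence the integral over $\Sp$ tends to $0$. Also, $|G\circ\phi_n|<1$ on the compact set $\{e\}\cup\bigcup_{l\ne n}K_l$. So $(G^ip)\circ\phi_n$ and its gradient tend to $0$ uniformly on that set, and by \eqref{c1} the sum of the remaining terms tends to $0$.

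{\it Step 4: proof of $(ii)$.} Suppose that $\Mz$ is similar, with constant $C_0$, to a part of a Sobolev-type tuple of order $k$. Choose $\delta>0$ with
\[
C_0^2\,\delta\sum_{\nu\in\mathbb Z}\frac{\omega(\nu)+1}{1+\nu^4}\le1,
\]
and take $j$ from Lemma \ref{sob}. For $f\in\mathscr H$ and $g\in\C[z]$, the numbers $a(\nu)=\|g^{\nu+j+k+1}f\|^2$ satisfy \eqref{sobineq} with the right side multiplied by $C_0^2$. By Step 2, the same is true for $g=(\sqrt2z_1)\circ\phi_n$. Take $f=\big(G^i(\sqrt2z_2)^{j+k+1}\big)\circ\phi_n$ and let $i\to\infty$. By \eqref{loc}, $a(\nu)\to c_n(\omega(\nu)+\frac1n)$. Hence $2\le2jC_0^2/n+1$ for all $n$, which is false for large $n$.

{\it Step 5: proof of $(iii)$.} Suppose that $\Mz$ is similar, with constant $C_0$, to a part of a tuple $B$ of Brownian type. Then $\phi_n(\Mz)$ is similar, with the same constant, to a part of the Brownian-type tuple $\phi_n(B)$. For $b_\gamma$ as in Lemma \ref{brown}, we obtain
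\[
\|f\|\le C_0\sum_\gamma|b_\gamma|\,\|(z^\gamma\circ\phi_n)f\|,\quad f\in\mathscr H .
\]
Take $f=(G^iz_1^2)\circ\phi_n$, let $i\to\infty$, divide by $\sqrt{c_n}$, and let $n\to\infty$. This gives
\begin{equation}\label{last}
\|z_1^2\|_0\le C_0\sum_\gamma|b_\gamma|\,\|z^\gamma z_1^2\|_0 .
\end{equation}

It remains to choose the $b_\gamma$. Put $t_l=|z_l|^2$. Modulo $t_1+t_2-1$, we have $t_2^2=t_2-t_1t_2$. So every polynomial in $t_1,t_2$ is congruent to $q_1(t_1t_2)+t_2\,q_2(t_1t_2)$ for some polynomials $q_1,q_2$. Also, $1-t_1^N$ is congruent to $t_2(1+t_1+\dots+t_1^{N-1})$. Hence, for each $N\ge1$, there are polynomials $q_1,q_2,q_3$ such that
\[
1=t_1^N+t_2\,q_1(t_1t_2)+t_2^2\,q_2(t_1t_2)+(t_3+\dots+t_d)\,q_3(t_1,t_2)\quad\text{on }\Sp .
\]
Apart from $t_1^N$, every monomial $t^\gamma$ on the right has either $\gamma_2-\gamma_1\in\{1,2\}$ or $\gamma_l>0$ for some $l\ge3$. In both cases $\|z^\gamma z_1^2\|_0=0$, in the first because $\omega(0)=\omega(1)=0$. So \eqref{last} reduces to
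\[
\tfrac12\le C_0^2\,2^{-N-2}(N+2)(N+1),
\]
which is false for large $N$. This completes the proof.
\end{proof}

\end{document}
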